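\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\flip}{\mathsf P}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
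\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[The Yang--Baxter equation and Kleinian groups]{Solutions of the quantum Yang--Baxter equation associated with Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct finite-dimensional solutions of the quantum Yang--Baxter equation whose quantum parameters are noncommuting M\"obius transformations. Every non-elementary, non-free subgroup of $\PGL_2(\C)$ with two generators, one of them of infinite order, arises from an irreducible solution. The figure-eight knot group is an example. None of these solutions is equivalent to a function of the difference of the spectral parameters. For each $r\ge2$ the construction also gives a two-parameter family of regular solutions of dimension $4r$, and hence of integrable spin chains.
\end{abstract}

\maketitle

\section*{Introduction}

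Let $V$ be a finite-dimensional vector space. The {\it quantum Yang--Baxter equation (QYBE)} for a meromorphic function $R(x,y)$ with values in $\End(V\ot V)$ reads
$$R^{12}(x_1,x_2)R^{13}(x_1,x_3)R^{23}(x_2,x_3)=R^{23}(x_2,x_3)R^{13}(x_1,x_3)R^{12}(x_1,x_2).$$
A solution is {\it unitary} if $R^{21}(y,x)R(x,y)=1$, and {\it regular} if $R(x,x)$ is the flip $\flip$ of the two factors. Any diagonal function solves the QYBE, so some nondegeneracy is needed. We call $R$ {\it irreducible} if, for general $x$, there is no proper nonzero subspace $M\subset V$ such that $R(x,y)$ preserves $M\ot V$ for all $y$. Two solutions are {\it equivalent} if locally they differ by a change of the spectral parameter, a scalar factor and conjugation by $\phi(x)\ot\phi(y)$.

For the classical Yang--Baxter equation over a simple Lie algebra, Belavin and Drinfeld \cite{BD1}, \cite{BD2} proved that a nondegenerate solution is equivalent to a rational, trigonometric or elliptic function of $x-y$. Geometrically, such a solution comes from a sheaf of Lie algebras on a cubic curve \cite{Ch}, \cite{BG}, \cite{P}, \cite{AB}, and the spectral parameter lives in the group of smooth points of that curve. The standard quantum solutions inherit this group. Their quantum parameters act on it by translations, and in particular commute. This is so even for the very general quantum loop algebras of Negu\c t \cite{N}, which are built from rational structure functions $\zeta_{ij}(z/w)$. Some solutions that do not depend on a difference are known, notably those of the chiral Potts model \cite{BPA}, the Hubbard model \cite{Sh} and the three-state model of \cite{Ma}. One would like to know how far a solution of the QYBE can be from a one-dimensional group. We show that this group can be replaced by a Kleinian group.

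To make this precise, suppose that $V=\bigoplus_{m\ge0}V_m$ with $\dim V_0=1$, and that $R$ preserves the total degree and equals $1$ on $V_0\ot V_0$. A {\it Gauss decomposition} is a factorization $R=R_+\De R_-$ into operators of total degree zero, in which $R_+-1$ raises, $\De$ preserves, and $R_--1$ lowers the degree of the first factor. It is unique if it exists. For quantum affine algebras $\De$ is the factor that records the structure functions (cf.\ \cite{KT}). In our examples $\De$ is diagonal and rational on $\PP^1\times\PP^1$. We define the {\it group of $R$} to be the group generated by all $\ga\in\PGL_2(\C)$ such that an entry of $\De$ has a zero or a pole along the curve $y=\ga x$.

Our main result (Theorems \ref{R-thm} and \ref{group-thm}, Corollary \ref{main-cor}) is the following. {\it Let $\Ga\subset\PGL_2(\C)$ be a non-elementary group generated by two elements, one of which has infinite order. If $\Ga$ is not free, then it is the group of a finite-dimensional irreducible unitary solution of the QYBE, and this solution is not equivalent to a function of $x-y$.} This applies, for instance, to all hyperbolic two-bridge knot groups. The solution is built from a relation in $\Ga$, and its dimension can be read off from that relation. A relation of the form $q^r=1$ for a suitable generator $q$ gives a regular solution of dimension $4r$. We do not attempt a classification, and we say nothing about free groups.

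Our solutions are transition matrices between two bases of shuffle products. This mechanism goes back to the weight functions of Tarasov and Varchenko \cite{TV} (see also \cite{MO}), and shuffle algebras with wheel conditions are due to Feigin and Odesskii \cite{FO}. The closest earlier work concerns the quantum affine superalgebra of type $D(2,1;\lambda)$, which has three numerical parameters with $q_1q_2q_3=1$. Its shuffle algebra was described by Feigin and Hu \cite{FH}, its finite characters were studied by Feigin, Jimbo and Mukhin \cite{FJM}, and its $R$-matrices are considered in \cite{DM}. We observe that the wheel conditions make sense when the $q_i$ are arbitrary M\"obius transformations with $q_1q_2q_3=1$. There are then no distinguished points $0$ and $\infty$, so the usual conditions at these points are unavailable. We replace them by three further wheel conditions, one at a fixed point of each $q_i$. The combinatorics of bands and their closed subsets is borrowed from the theory of triangulated surfaces \cite{ABCP}, \cite{MSW}. The proofs below do not rely on any of these works.

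Section 1 deals with spaces of polynomials. We set up the notation in Sec.\ \ref{triples-sec} and \ref{shuffle-sec}, bound the dimensions of these spaces in Sec.\ \ref{bound-sec}, and show in Sec.\ \ref{sharp-sec} that the bound is attained in the basic case. In Section 2 we attach to a relation in $\Ga$ a finite configuration of points (Sec.\ \ref{bands-sec}) and a finite-dimensional space of polynomials (Sec.\ \ref{space-sec}). The $R$-matrix is constructed in Sec.\ \ref{R-sec} and its properties are proved in Sec.\ \ref{group-sec}.

\medskip

\noindent
{\it Conventions}. We work over $\C$. A subgroup of $\PGL_2(\C)$, discrete or not, is called {\it non-elementary} if it has no finite orbit on $\PP^1$. The index $i$ runs over $\Z/3=\{1,2,3\}$, and $(e_i)$ is the standard basis of $\Z^3$. We write $|k|=k_1+k_2+k_3$ and $t^k=t_1^{k_1}t_2^{k_2}t_3^{k_3}$. Inequalities between power series are coefficientwise.

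\section{Polynomials with wheel conditions}

\subsection{Admissible triples}\label{triples-sec}

\begin{defi}
A triple $q_1,q_2,q_3\in\PGL_2(\C)$ is {\it admissible} if $q_1q_2q_3=1$, the group $\Ga$ generated by the $q_i$ is non-elementary, and at most one $q_i$ has finite order.
\end{defi}

Any two of the $q_i$ generate $\Ga$. Hence none of them is a power of another (in particular $q_i\ne1$), and no two have a common fixed point.

\begin{lem}\label{nielsen-lem}
A non-elementary group generated by two elements, one of which has infinite order, is generated by an admissible triple.
\end{lem}

\begin{proof}
Lift the generators to $g,h\in\SL_2(\C)$, with $g$ of infinite order and in Jordan form. Then $\tr(g^mh)$ equals either $\pm(\tr h\pm mh_{21})$ or $h_{11}\mu^m+h_{22}\mu^{-m}$, where $\mu$ is not a root of unity. Since there is no finite orbit, $h_{21}\neq0$ in the first case and $(h_{11},h_{22})\ne(0,0)$ in the second. So the trace takes each value for only finitely many $m$. A finitely generated field contains only finitely many numbers $\omega+\omega^{-1}$ with $\omega$ a root of unity. Therefore $g^mh$ has infinite order for large $m$, and we can take the triple $(g,\,g^mh,\,(g^{m+1}h)^{-1})$.
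\end{proof}

From now on we fix an admissible triple, and a fixed point $p_i\in\PP^1$ of each $q_i$. Let $C=\PP^1\times\Z/3$. A point $(z,i)$ has {\it color} $i$ and {\it degree} $e_i$. The degree of a finite set is the sum of the degrees of its points. Define automorphisms of $C$ by
$$\alpha(z,i)=(z,i+1),\qquad \beta(z,i)=(q_iz,i-1).$$
Both have order $3$, and we call their orbits {\it triangles}. We draw {\it arrows} $c\to\alpha c$ and $c\to\beta c$ for all $c\in C$. Each arrow lies in a unique triangle, whose remaining point is the {\it third point} of the arrow. The {\it wheels} are the triangles and the three pairs
$$E_i=\{(p_i,i-1),(p_i,i)\}.$$
Every wheel is an oriented cycle of arrows.

Call $x\in\PP^1$ {\it free} if its stabilizer in $\Ga$ is trivial. This excludes countably many points. For free $x$ the set $O_x=\Ga x\times\Z/3$ is stable under $\alpha,\beta$ and does not meet the $E_i$. Applying $\alpha$ and $\beta$ alternately to $z_0=z'_0=(x,1)$ we get two {\it rays}, $z_0\to z_1\to\dots$ and $z'_0\to z'_1\to\dots$. Let $w_j$ and $w'_j$ be the third points of $z_j\to z_{j+1}$ and $z'_j\to z'_{j+1}$. Explicitly,
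\begin{equation}\label{rays-eq}
\begin{aligned}
z_{2m}&=(q_2^mx,1),& z_{2m+1}&=(q_2^mx,2),\\
w_{2m}&=(q_2^mx,3),& w_{2m+1}&=(q_1q_2^{m+1}x,3),\\
z'_{2m}&=(q_1^mx,1),& z'_{2m+1}&=(q_1^{m+1}x,3),\\
w'_{2m}&=(q_2^{-1}q_1^{m}x,2),& w'_{2m+1}&=(q_1^{m+1}x,2).
\end{aligned}
\end{equation}

\subsection{The shuffle product}\label{shuffle-sec}

We lift the $q_i$ to $\SL_2(\C)$, keeping the relation $q_1q_2q_3=1$, and represent points of $C$ by colored nonzero vectors in $\C^2$. Put $\lan w,z\ran=\det(w,z)$ if $w$ and $z$ have the same color, and $\lan w,z\ran=1$ otherwise. A {\it form} $A$ of degree $n\in\Z_{\ge0}^3$ is a triple of nonzero binary forms of degrees $n_i$, one for each color. For a collection $Z$ of points or variables we set $A(Z)=\prod_{z\in Z}A(z)$. Each $c\in C$ gives a form $\ell_c=\lan\,\cdot\,,c\ran$ of degree $\deg c$.

For $n\in\Z^3$ and $k\in\Z_{\ge0}^3$, consider polynomials in a collection $Z$ of vector variables, $k_i$ of which have color $i$. Let $\cP(n)_k$ be the space of those that are symmetric in the variables of each color and homogeneous of degree
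$$n_i+|k|-2k_i$$
in each variable of color $i$. Put $\cP(n)=\bigoplus_k\cP(n)_k$, and call $k$ the {\it weight}. Multiplication by $A(Z)$, written $f\mapsto Af$, embeds $\cP(n)$ into $\cP(n+\deg A)$. Substitution of a point $c$ for one variable of its color is a map
\begin{equation}\label{subst-eq}
\cP(n)_k\to\cP(n+\deg\alpha c+\deg\beta c-\deg c)_{k-\deg c},\qquad f\mapsto f(c,\cdot),
\end{equation}
which we declare to be zero if there is no such variable.

We say that $f$ {\it vanishes on} a finite set $S\subset C$ if $f(S,\cdot)=0$, where all points of $S$ are substituted simultaneously. If $f$ vanishes on $\{c\}$ then $f=\ell_cf'$. In this case $f'$ vanishes on each set $S\not\ni c$ on which $f$ vanishes. By continuity, $f'$ vanishes on all triangles if $f$ does.

\begin{defi}
Let $\Si$ be a finite collection of finite subsets of $C$. We denote by $W_\Si(n)\subset\cP(n)$ the space of polynomials that vanish on all wheels and on all members of $\Si$, and set $H_\Si(n)=\sum_k\dim W_\Si(n)_k\,t^k$. When $\Si$ is empty we omit it.
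\end{defi}

Put
$$\zeta(z,w)=\frac{\lan w,\alpha z\ran\lan w,\beta z\ran}{\lan w,z\ran}.$$
Let $f\in\cP(n)_k$ and $g\in\cP(n')_l$, and let $A$ and $B'$ be forms of degrees $n$ and $n'$. The {\it shuffle product formed with $A$ and $B'$} is
\begin{equation}\label{shuffle-eq}
(f*g)(Z)=\sum_{Z=Z'\sqcup Z''}f(Z')\,g(Z'')\,B'(Z')\,A(Z'')\prod_{z\in Z',\,w\in Z''}\zeta(z,w),
\end{equation}
where $\deg Z'=k$ and $\deg Z''=l$. The simple poles along the diagonals cancel by symmetry, and counting degrees gives $f*g\in\cP(n+n')_{k+l}$. Suppose that every factor is equipped with a pair of forms $(A,B)$, and that we equip $f*g$ with $(AA',BB')$. Then $*$ is associative, since both bracketings give the same sum over decompositions of $Z$ into three parts.

\begin{lem}\label{closure-lem}
Let $S\subset C$ be finite. The product \eqref{shuffle-eq} vanishes on $S$ in each of the following cases:

\noindent (i) $S$ is an oriented cycle, and both $f$ and $g$ vanish on $S$;

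\noindent (ii) $S$ is an oriented path starting at a zero of $A$, and $f$ vanishes on $S$;

\noindent (iii) $S$ is an oriented path ending at a zero of $B'$, and $g$ vanishes on $S$.

\noindent In particular, $W(n)*W(n')\subset W(n+n')$.
\end{lem}

\begin{proof}
Substitute $S$ and keep the other variables general, so that no denominator vanishes. In a nonzero term there is no arrow from $Z'$ to $Z''$, no zero of $A$ in $Z''$ and no zero of $B'$ in $Z'$. So $S$ lies entirely in one of the two parts in case (i), in $Z'$ in case (ii), and in $Z''$ in case (iii).
\end{proof}

\subsection{An upper bound}\label{bound-sec}

Set
$$F_i=1+t_i\,\frac{(1+t_{i+1})(1+t_{i-1})}{(1-t_it_{i+1})(1-t_it_{i-1})}.$$
For $k\neq0$ put $\delta=k_2+k_3-k_1$. The coefficient of $t^k$ in $F_1$ is
\begin{equation}\label{coeff-eq}
\begin{cases}
1,&\delta=-1,\\
\text{the number of nonzero entries of }(k_2,k_3),&\delta=0,\\
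1,&\delta=1,\ k_2k_3\ne0,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{bound-lem}
For all $n$, $i$ and $\Si$ one has $H_\Si(n)\le F_i\cdot H_\Si(n-e_i)$.
\end{lem}

\begin{proof}
By cyclic symmetry we may take $i=1$. Choose a free $x$ such that $O_x$ meets no member of $\Si$, and consider the rays \eqref{rays-eq}. On each ray, consecutive third points are distinct. If $q_2$ has infinite order, then no $z_j$ or $w_j$ belongs to $\{z'_1,w'_0\}$. Otherwise $q_1$ has infinite order, and no $z'_j$ or $w'_j$ belongs to $\{z_1,w_0\}$. The argument below is symmetric in the two rays, so we assume the former.

Put $\Si'=\Si\cup\{\{z'_1,w'_0\}\}$ and $N=n-e_1+\deg z'_1$. For $j\ge1$ let $Y_j\subset W_{\Si'}(N+\deg z_j)$ consist of the polynomials that vanish on $\{z_j,w_{j-1}\}$. Because of the two triangles through $z_0$, substitution of $z_0$ gives an exact sequence
$$0\to W_\Si(n-e_1)_k\xrightarrow{\ \ell_{z_0}\ }W_\Si(n)_k\to (Y_1)_{k-e_1}.$$
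For $g\in Y_j$ the polynomial $g(z_j,\cdot)$ is divisible by $\ell_{w_{j-1}}$, and the quotient vanishes on $\{z_{j+1},w_j\}$ and on the members of $\Si'$. The two arrows leaving $z_j$ end at $z_{j+1}$ and $w_{j-1}$. So by \eqref{subst-eq} the quotient lies in $Y_{j+1}$, and we get exact sequences
$$0\to W_{\Si'}(N)_k\xrightarrow{\ \ell_{z_j}\ }(Y_j)_k\to (Y_{j+1})_{k-\deg z_j}.$$
Hence the Hilbert series of $Y_1$ is at most $H_{\Si'}(N)\sum_{j\ge0}t^{\deg z_1+\dots+\deg z_j}$. The same sequences for the other ray, with $\Si$ in place of $\Si'$, give
$$H_{\Si'}(N)\le H_\Si(n-e_1)\sum_{j\ge0}t^{\deg z'_1+\dots+\deg z'_j}.$$
The two sums equal $(1+t_2)/(1-t_1t_2)$ and $(1+t_3)/(1-t_1t_3)$, which proves the lemma.
\end{proof}

\begin{lem}\label{zero-lem}
One has $W(0)_k=0$ for $k\neq0$.
\end{lem}

\begin{proof}
Let $k\ne0$ be a counterexample with $|k|$ minimal, and let $k_i>0$. Take the largest $m\ge0$ with $W(-me_i)_k\neq0$. Since $W(-(m+1)e_i)$ embeds into $W(0)$, it vanishes in all weights $l$ with $0\ne l\le k$. By Lemma \ref{bound-lem}, $t^k$ occurs in $F_i$. So the degree $d_i=|k|-2k_i$ in the variables of color $i$ is $0$ or $1$.

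If only one color occurs, then $d_i<0$, which is impossible. If exactly two occur, their degrees are opposite, hence zero. Our polynomials are then constants, and they vanish on one of the pairs $E_j$.

If all three colors occur, then $2k_1=d_2+d_3\le2$ and similarly for the other colors, so $k=(1,1,1)$. The trilinear forms in $u_1,u_2,u_3$ that vanish on the $\alpha$-triangles make up a $4$-dimensional space, so they can be written as
$$L(u_1)\det(u_2,u_3)+L'(u_3)\det(u_1,u_2)$$
with $L,L'$ linear. On the $\beta$-triangles $(u_1,u_2,u_3)=(q_2q_3u,q_3u,u)$ the two determinants become quadratic forms in $u$. They are coprime, because $q_2$ and $q_3$ have no common fixed point. Hence $L=L'=0$.
\end{proof}

\subsection{The spaces $W(e_i)$}\label{sharp-sec}

Let $K_1,K_2,K_3$ be binary forms of total degree $2m$, each of degree at most $m$. Denote by $\theta(K_1,K_2,K_3)$ the determinant of the map $(U_1,U_2,U_3)\mapsto\sum U_jK_j$, where $\deg U_j=m-1-\deg K_j$. Its source and target have dimension $m$. This determinant is homogeneous of degree $m-\deg K_j$ in $K_j$, and it vanishes when the three forms have a common zero. Comparison with the Sylvester matrix gives the following facts.
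\begin{itemize}
\item[(a)] If $\deg K_1=m$, then $\theta=\pm\Res(K_2,K_3)$.
\item[(b)] If $\deg K_1=m-1$ and $K_2,K_3$ are coprime, then $\theta$ is a nonzero linear function of $K_1$ which vanishes on the multiples of $K_2$.
\item[(c)] If $\deg K_1=m-1$ and $K_j=\det(\cdot,c)K_j'$ for $j=2,3$, then $\theta$ is a nonzero constant times $K_1(c)\Res(K_2',K_3')$.
\end{itemize}

\begin{prop}\label{sharp-prop}
One has $H(e_i)=F_i$.
\end{prop}

\begin{proof}
Lemmas \ref{bound-lem} and \ref{zero-lem} give $H(e_i)\le F_i$. So it suffices to take $i=1$ and to find as many independent elements of $W(e_1)_k$ as \eqref{coeff-eq} prescribes.

Let $P_j(u)=\prod\det(u,z)$, the product over the variables $z$ of color $j$, and put
$$Q_1(u)=P_1(q_1^{-1}u),\qquad Q_2(u)=P_2(q_3u),\qquad Q_3=P_3.$$
The $P_j$ have a common zero when the variables contain an $\alpha$-triangle, and the $Q_j$ have one when they contain a $\beta$-triangle. Set
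\begin{align*}
P_2^+&=P_2\det(u,p_1),& P_3^+&=P_3\det(u,p_2),\\
Q_2^+&=Q_2\det(u,p_1),& Q_3^+&=Q_3\det(q_3u,p_2).
\end{align*}
For odd $|k|$ define
$$f_1=\theta(P_1,P_2^+,P_3)\,\theta(Q_1,Q_2,Q_3^+),\qquad f_2=\theta(P_1,P_2,P_3^+)\,\theta(Q_1,Q_2^+,Q_3),$$
and for even $|k|$ define
$$f_1=\theta(P_1,P_2^+,P_3^+)\,\theta(Q_1,Q_2,Q_3),\qquad f_2=\theta(P_1,P_2,P_3)\,\theta(Q_1,Q_2^+,Q_3^+).$$
In the first three cases of \eqref{coeff-eq} these polynomials are defined, lie in $\cP(e_1)_k$, and vanish on all triangles. A factor involving $P_2^+$ or $Q_2^+$ vanishes on $E_1$, and a factor involving $P_3^+$ or $Q_3^+$ vanishes on $E_2$. It remains to deal with $E_3$, on which $P_2,P_3,Q_2,Q_3$ all vanish at $p_3$.

If $\delta=-1$, then $f_1$ is a nonzero product of two resultants, and it vanishes on $E_3$.

Let $\delta=0$. Each $f_j$ has a resultant as a factor, so it vanishes on $E_3$. Both are nonzero by (a) and (b), since $p_1\ne p_2$ and $q_3p_1=q_2^{-1}p_1\neq p_2$. If $k_2k_3\ne0$, they are independent: at a general point where $P_2$ and $P_3$ have a common zero, $f_2=0$, while $f_1\ne0$ by (c).

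Let $\delta=1$ and $k_2k_3\ne0$. By (c), after substituting $E_3$ both $f_1$ and $f_2$ become constant multiples of
$$P_1(p_3)\,Q_1(p_3)\,\Res(P_2',P_3')\,\Res(Q_2',Q_3')\,P_2'(p_2)\,P_3'(p_1),$$
where the primes mean that the zero at $p_3$ is removed. So some nontrivial combination of $f_1$ and $f_2$ vanishes on $E_3$, and we only need to see that they are independent. Set one variable of color $2$ and one of color $3$ equal to $p_1$, fix general values for the other variables of these colors, and let $P_1$ vary. By (c), $f_2$ becomes a nonzero multiple of $P_1(p_1)^2$, and $f_1$ becomes a nonzero multiple of $P_1(p_1)\,\theta(Q_1,Q_2,Q_3^+)$. Here $Q_2$ and $Q_3^+$ are coprime and $Q_2(p_1)\ne0$. By (b), the last factor is not proportional to $Q_1(p_1)$, that is, to $P_1(p_1)$.
\end{proof}

\section{Bands and the QYBE}

\subsection{Bands}\label{bands-sec}

Let $x\in\C\subset\PP^1$ be free. A {\it band} will be a finite set $X\subset O_x$, together with some {\it inner} arrows that join its points into a cycle which is not oriented. The words {\it source}, {\it sink}, {\it parent} and {\it child} refer to the inner arrows. A {\it strand} is a maximal oriented path of inner arrows. Each band comes with a collection $\Si$ and with forms $A,B$ of the same degree $n$. There are two types.

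\step{Type I.} Suppose that all $q_i$ have infinite order and that $\Ga$ is not free. Let $\cG$ be the trivalent graph whose vertices are the triangles in $O_x$ and whose edges are the points of $O_x$. Each point joins the two triangles that contain it. The coloring makes $\cG$ a connected Galois covering, with group $\Ga$, of the graph with two vertices and three edges. The two basic loops of the latter graph have monodromies $q_1$ and $q_2$. Since $\Ga$ is not free, $\cG$ is not a tree. It has no double edges, because $q_i\ne1$.

Let $X$ be the set of edges of a cycle without chords in $\cG$, for example a shortest cycle. Consecutive points of $X$ are joined by one arrow, and there are no other arrows within $X$. We declare these arrows to be inner. They do not form an oriented cycle, since otherwise a power of $\beta\alpha$ would fix a point of $O_x$. Their third points are distinct and lie outside $X$. Let $\Si$ be the collection of strands, and put
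$$A=\prod_{\text{sources }c}\ell_c,\qquad B=\prod_{\text{sinks }s}\ell_s.$$
Along a strand $\alpha$ and $\beta$ alternate, so a strand has exactly two colors. A source or sink of color $i$ is an end of one strand with colors $\{i,i+1\}$ and of one with colors $\{i,i-1\}$. Counting the strands with colors $\{i,j\}$ by their two ends, we get $(\deg A)_i+(\deg A)_j=(\deg B)_i+(\deg B)_j$. Hence $\deg A=\deg B$.

\step{Type II.} Suppose that some $q_i$ has finite order $r\ge2$. After a cyclic relabeling it is $q_2$. In the notation \eqref{rays-eq}, put $u=(q_1x,3)=w_{2r-1}$ and $b=\alpha u$. Let $X=\{z_0,\dots,z_{2r-1},u\}$, with the two strands
$$z_0\to z_1\to\dots\to z_{2r-1},\qquad z_0\to u\to z_{2r-1}.$$
Since $q_1$ is not a power of $q_2$, the points $z_j$, $w_j$ (for $0\le j<2r$) and $b$ are distinct. The only arrow within $X$ that is not inner is $z_{2r-1}\to z_0$. It closes up both strands to oriented cycles, and the short one is a triangle. Let $\Si$ consist of the two strands and the path $z_0\to u\to b$. Put $A=\ell_{z_0}$ and $B=\ell_b$, so that $n=e_1$.

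\medskip

In both types $X$ contains points of all three colors, and the following holds:
\begin{equation}\label{other-eq}
\text{each parent of a sink $s$ lies on only one of the two strands ending at $s$.}
\end{equation}
In type I this is because its color does not occur on the other strand.

A subset $T\subset X$ is {\it closed} if it contains the parents of all its points. In type II there are $4r$ closed subsets: $\emptyset$, $X$, and $2(2r-1)$ others.

The points of $X$ have the form $(\ga x,i)$ for finitely many pairs $(\ga,i)$. Keeping these pairs fixed and varying the free point $x$, we get a family $X_x,\Si_x,A_x,B_x$. We identify the closed subsets for different $x$. We fix lifts $\ga\in\SL_2(\C)$ and represent $\ga x$ by the vector $\ga\binom x1$.

\subsection{The space associated with a band}\label{space-sec}

Set $U_x=W_\Si(n)$. For a closed subset $T$, let $T_\eps$ be obtained by replacing each sink $s=(\ga x,i)$ of $X$ that lies in $T$ by $(\ga(x+\eps_s),i)$. For any polynomial $f$ put
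$$f_T=\text{the coefficient of }\textstyle\prod_s\eps_s\text{ in }f(T_\eps,\cdot).$$
If $f$ vanishes on the strands, then $f(T_\eps,\cdot)$ is divisible by $\prod_s\eps_s$, so $f_T$ is its leading coefficient.

The function
$$D_T(w)=A(w)\prod_{z\in T}\zeta(z,w)$$
has divisor $\operatorname{div}A+\sum_{z\in T}(\alpha z+\beta z-z)$. By the description of the arrows above, $D_T$ is a form, and its zeros are the following distinct points:
\begin{itemize}
\item[(1)] each $c\notin T$ which is not a sink and for which $T\cup\{c\}$ is closed;
\item[(2)] each sink $s$ with a parent in $T$, counted twice if $s\notin T$ and both of its parents are in $T$;
\item[(3)] the third point of each inner arrow within $T$, except for $z_0\to u$ in type II;
\item[(4)] in type II, the point $b$ if $u\in T$.
\end{itemize}

\begin{lem}\label{detect-lem}
Let $f\in W_\Si(n+n')$, and let $T$ be a closed subset such that $f_{T'}=0$ for all closed $T'\supsetneq T$. Then $f_T=D_T\,g$ with $g\in W(n')$. Moreover, $g$ vanishes on every set disjoint from $O_x$ on which $f$ vanishes.
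\end{lem}

\begin{proof}
By \eqref{subst-eq} we have $f_T\in W(\deg D_T+n')$, and all zeros of $D_T$ lie in $O_x$. So we only have to check that $f_T$ has the zeros listed above.

For (1) we have $f_T(c,\cdot)=f_{T\cup\{c\}}=0$. For (2), $T$ contains a whole strand ending at $s$ except possibly $s$ itself, and these points are not moved in $T_\eps$. So $f_T(s,\cdot)=0$. If $s\notin T$ and both parents are in $T$, then the derivative at $s$ is $f_{T\cup\{s\}}=0$, so the zero is double. The zero (4) comes from $\{z_0,u,b\}\in\Si$.

For (3), let $w$ be the third point of an inner arrow $c\to s$ within $T$. If $s$ is not a sink, we simply use the triangle $\{c,s,w\}$. Suppose that $s$ is a sink. Substitute the points of $T_\eps$ other than $c$ and $s$, and view $f$ as a function $\varphi(c',s',w')$ of three more variables of the corresponding colors. By \eqref{other-eq}, the strand ending at $s$ that avoids $c$ gives $\varphi(c',s,w')=0$ for all $c',w'$. Thus $\varphi=\lan s',s\ran\varphi_1$. By continuity $\varphi_1$ vanishes whenever $\{c',s',w'\}$ is a triangle. Hence $\varphi_1(c,s,w)=0$, which gives $f_T(w,\cdot)=0$.
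\end{proof}

Let $f\in(U_x)_k$ be nonzero, and choose a maximal $T$ with $f_T\neq0$. Lemmas \ref{detect-lem} and \ref{zero-lem} show that $\deg T=k$. Thus
\begin{equation}\label{separate-eq}
\text{the functionals $f\mapsto f_T$ with $\deg T=k$ have no common kernel on $(U_x)_k$.}
\end{equation}
In particular, $U_x$ is finite-dimensional.

\begin{lem}\label{product-lem}
(i) Let $f\in U_x$ and $g\in\cP(n')$, and form $f*g$ with $A$ and $B'$. Then
$$(f*g)_T=B'(T)\,(f_T*g),$$
where the last product is formed with $D_T$ and $B'$. If $B'$ has no zeros on $X$, then the product map $U_x\ot\cP(n')\to\cP(n+n')$ is injective.

\noindent
(ii) Let $S$ be closed. Suppose that $v\in(U_x)_{\deg S}$ satisfies $v_S=1$, and $v_{S'}=0$ for all other closed $S'$ of the same degree. Let $h\in\cP(n')_{e_i}$, and form $h*v$ with $A'$ and $B$, where $A'$ has no zeros on $X$. For closed $T$ of degree $\deg S+e_i$ one has
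$$(h*v)_T=\begin{cases}\kappa_z\,h(z),& T=S\cup\{z\},\\ 0,& T\not\supset S,\end{cases}$$
where $\kappa_z\neq0$ does not depend on $h$.
\end{lem}

\begin{proof}
(i) Substitute $T_\eps$ into \eqref{shuffle-eq}. As in Lemma \ref{closure-lem}(ii), in a nonzero term all points of $T$ other than the sinks lie in $Z'$. If a sink $s$ lies in $Z''$, then its two parents make the term divisible by $\eps_s^2$. So only the terms with $T_\eps\subset Z'$ contribute, and they give the formula.

Suppose that $\sum f_j*g_j=0$, where the $f_j$ are linearly independent weight vectors and all $g_j\ne0$. Take a weight $k$ of one of the $f_j$ with $|k|$ maximal. For $\deg T=k$ the formula gives $\sum(f_j)_T\,g_j=0$, the sum being over the $f_j$ of weight $k$. This contradicts \eqref{separate-eq}.

\noindent
(ii) The terms of $(h*v)(T_\eps)$ are indexed by the points $z\in T_\eps$ of color $i$, and equal
$$h(z)\,v(T_\eps\setminus z)\cdot B(z)\,A'(T_\eps\setminus z)\prod_{w\in T_\eps\setminus z}\zeta(z,w).$$
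Suppose that $z$ has a child $s\in T$. If $s$ is not a sink, the term is zero. If $s$ is a sink, then both $\zeta(z,s)$ and, by \eqref{other-eq}, $v(T_\eps\setminus z)$ are divisible by $\eps_s$, so the term does not contribute.

Otherwise $T\setminus z$ is closed, and $v(T_\eps\setminus z)$ has leading coefficient $v_{T\setminus z}$. The factor after the dot is nonzero at $\eps=0$ if $z$ is not a sink. If $z$ is a sink, this factor is $\eps_z$ times a function that is nonzero at $\eps=0$. The zero comes from $B$ in type I, and from $\zeta(z,z_0)$ in type II. The assertion follows.
\end{proof}

\begin{prop}\label{basis-prop}
The space $U_x$ has a basis $(v^T)$ indexed by the closed subsets, such that $v^T$ has weight $\deg T$ and $(v^T)_{T'}=\delta_{T,T'}$ whenever $\deg T'=\deg T$.
\end{prop}

\begin{proof}
By \eqref{separate-eq} it is enough to construct the $v^T$. Start with $v^\emptyset=1$. Given $v^S$ and a color $i$, we will construct $v^{S\cup\{z\}}$ for all $z\notin S$ of color $i$ such that $S\cup\{z\}$ is closed.

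Choose points $c,d\notin X$ of color $i$. By Lemmas \ref{closure-lem} and \ref{product-lem}(i), the product formed with $A$ and $\ell_d$ is an embedding
$$U_x\ot W(e_i)\to W_\Si(n+e_i).$$
By Lemma \ref{bound-lem} and Proposition \ref{sharp-prop} it is an isomorphism.

Let $h\in W(e_i)_{e_i}$ be the constant function $1$ of one variable, and form $h*v^S$ with $\ell_c$ and $B$. Every member of $\Si$ is either an oriented cycle or a path ending at a zero of $B$. So $h*v^S\in W_\Si(n+e_i)$ by Lemma \ref{closure-lem}. Therefore
$$h*v^S=f*1+\sum f_j*g_j,$$
where $1\in W(e_i)_0$, the element $f\in U_x$ has weight $\deg S+e_i$, and the $f_j\in U_x$ have smaller weights. Apply both parts of Lemma \ref{product-lem} to a closed $T$ of degree $\deg S+e_i$. We get $f_T=0$ for $T\not\supset S$, and
$$\ell_d(S)\,f_{S\cup\{z\}}=\frac{\kappa_z}{\lan z,d\ran}.$$
The nonzero numbers $\kappa_z$ do not depend on $d$, and the functions $d\mapsto\lan z,d\ran^{-1}$ are linearly independent. So each $v^{S\cup\{z\}}$ is obtained as a linear combination of the elements $f$ for various $d$.
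\end{proof}

Let $V$ be the vector space with basis $(v^T)$, graded by $|T|$. We identify each $U_x$ with $V$. The polynomial $v^T\in U_x$ is the unique solution of a finite linear system whose coefficients are polynomial in $x$. So it is a rational function of $x$, regular at the free points.

\subsection{Construction of the solution}\label{R-sec}

Let $m_{x,y}:V\ot V=U_x\ot U_y\to\cP(2n)$ be the product formed with $A_x$ and $B_y$.

\begin{thm}\label{R-thm}
For every band there is a unique rational function $R(x,y)$ with values in $\End(V\ot V)$ such that
\begin{equation}\label{R-eq}
m_{y,x}\circ\flip\circ R(x,y)=m_{x,y}.
\end{equation}
It is a unitary solution of the QYBE and preserves the total weight. For a band of type II, $\dim V=4r$ and $R$ is regular.
\end{thm}

\begin{proof}
Let $x,y$ be free points in different $\Ga$-orbits, and put $U_{x,y}=W_{\Si_x\cup\Si_y}(2n)$.

\step{Step 1. The image of $m_{x,y}$ lies in $U_{x,y}$.}
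Lemma \ref{closure-lem} takes care of the wheels and of all members of $\Si_x\cup\Si_y$, except for the long strand of $X_y$ in type II. That strand is an oriented cycle, so it is enough to show that every weight vector $f\in U_x$ vanishes on it. This is vacuous unless $f$ has at least $r$ variables of color $2$. In that case its weight is $\deg X=(r,r,1)$ by \eqref{separate-eq}, so $f$ has degree $2r-1$ in its variable of color $3$. After we substitute the strand, $f$ vanishes at the $2r$ third points $w_0,\dots,w_{2r-1}\in O_y$. Hence it is zero.

\step{Step 2. The image is all of $U_{x,y}$.}
For $f\in U_{x,y}$ of weight $k$ set
$$\Lambda(f)=\sum_{\deg T+\deg T'=k}(f_T)_{T'}\;v^T\ot v^{T'}\in V\ot V,$$
where $T\subset X_x$ and $T'\subset X_y$ are closed. Let $f\ne0$, and choose a maximal $T$ with $f_T\neq0$. By Lemma \ref{detect-lem}, $f_T=D_Tg$ with $g\in U_y$. By \eqref{separate-eq} there is a closed $T'$ of degree $k-\deg T$ with $g_{T'}\ne0$, and then $(f_T)_{T'}=D_T(T')g_{T'}\neq0$. So $\Lambda:U_{x,y}\to V\ot V$ is injective. The map $m_{x,y}:V\ot V\to U_{x,y}$ is injective by Lemma \ref{product-lem}(i). Hence both are isomorphisms.

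\step{Step 3. The equations.}
Since $U_{x,y}=U_{y,x}$, we can define $\check R(x,y)=m_{y,x}^{-1}m_{x,y}$ and $R=\flip\check R$. This function is rational by Cramer's rule and preserves the weight. Clearly $\check R(y,x)\check R(x,y)=1$, which is unitarity.

Let $x_1,x_2,x_3$ be free points in different orbits. Applying Lemma \ref{product-lem}(i) twice, we see that the triple product $m_{321}$ on $U_{x_3}\ot U_{x_2}\ot U_{x_1}$ is injective. By associativity, the composition of $m_{321}$ with either of the operators
$$\check R^{12}(x_2,x_3)\check R^{23}(x_1,x_3)\check R^{12}(x_1,x_2),\qquad
\check R^{23}(x_1,x_2)\check R^{12}(x_1,x_3)\check R^{23}(x_2,x_3)$$
is the triple product on $U_{x_1}\ot U_{x_2}\ot U_{x_3}$. So these operators are equal. This is the QYBE for $R$.

\step{Step 4. Regularity.}
In type II the only zero $b$ of $B$ lies outside $X$. By Lemma \ref{product-lem}(i), $m_{x,x}$ is injective for free $x$. So \eqref{R-eq} shows that $R$ has no pole at $(x,x)$ and that $R(x,x)=\flip$.
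\end{proof}

\subsection{The group of the solution}\label{group-sec}

Put $\sigma(z,w)=\zeta(z,w)/\zeta(w,z)$. If $z$ has color $i-1$ and $w$ has color $i$, then
\begin{equation}\label{sigma-eq}
\sigma(z,w)=\frac{\det(w,z)}{\det(z,q_iw)}.
\end{equation}

\begin{lem}\label{fields-lem}
There are no nonzero locally defined holomorphic vector fields $\xi_1,\xi_2,\xi_3$ on $\PP^1$ such that, for each $i$, the function \eqref{sigma-eq} is annihilated by $\xi_{i-1}(z)+\xi_i(w)$. In other words, no choice of coordinates on the three lines turns all three functions \eqref{sigma-eq} into functions of differences.
\end{lem}

\begin{proof}
Fixing $w$ in the equation shows that $\xi_{i-1}$ is rational, so the equations hold globally. Then $\xi_{i-1}(z)+\xi_i(w)$ is tangent to the curves $z=w$ and $z=q_iw$. This means that $\xi_{i-1}=\xi_i=(q_i)_*\xi_i$. So $\xi_1$ is $\Ga$-invariant. Its divisor has degree $2$, and thus gives a finite orbit of $\Ga$, which is a contradiction.
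\end{proof}

\begin{thm}\label{group-thm}
Let $R$ be the solution associated with a band.

\noindent (i) $R$ has a Gauss decomposition in which $\De$ is diagonal. Its entry on $v^S\ot v^{S'}$, where $S\subset X_x$ and $S'\subset X_y$, is
$$\De_{S,S'}=\frac{B_y(S)}{A_y(S)}\cdot\frac{A_x(S')}{B_x(S')}\prod_{z\in S,\,w\in S'}\sigma(z,w).$$

\noindent (ii) The group of $R$ is $\Ga$.

\noindent (iii) $R$ is not equivalent to a function of $x-y$.

\noindent (iv) $R$ is irreducible.
\end{thm}

\begin{proof}
(i) Put $M_1=\Lambda m_{x,y}$ and $M_2=\Lambda m_{y,x}\flip$, so that $R=M_2^{-1}M_1$. By Lemma \ref{product-lem}(i), $M_1(v^S\ot v^{S'})$ equals
$$B_y(S)A_x(S')\prod_{z\in S,\,w\in S'}\zeta(z,w)\cdot v^S\ot v^{S'}$$
plus terms whose first factor has smaller degree. Thus $M_1=\De_1R_-$ with $\De_1$ diagonal and invertible. We have $(f_T)_{T'}=(f_{T'})_T$, so we can exchange the roles of $x$ and $y$ and get $M_2=\De_2R_+^{-1}$. Hence $R=R_+\De R_-$ with $\De=\De_2^{-1}\De_1$.

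\medskip\noindent
(ii) All factors of $\De_{S,S'}$ have the form $\pm\det(\ga x,\ga'y)^{\pm1}$ with $\ga,\ga'\in\Ga$. So the group of $R$ lies in $\Ga$. Conversely, let $z\in X_x$ and $w\in X_y$. Let $S$ and $S'$ be the sets of their proper ancestors. Then
\begin{equation}\label{cross-eq}
\sigma(z,w)=\frac{\De_{S\cup\{z\},S'\cup\{w\}}\,\De_{S,S'}}{\De_{S\cup\{z\},S'}\,\De_{S,S'\cup\{w\}}}.
\end{equation}
Choose a point $(\ga_ix,i)\in X_x$ of each color, and take $z=(\ga_{i-1}x,i-1)$, $w=(\ga_iy,i)$. By \eqref{sigma-eq}, the group of $R$ contains $\ga_i^{-1}\ga_{i-1}$ and $\ga_i^{-1}q_i^{-1}\ga_{i-1}$ for all $i$. Hence it contains the elements $\ga_1^{-1}q_i\ga_1$, which generate $\Ga$.

\medskip\noindent
(iii) Suppose the contrary. Differentiating the equivalence, we get a nonzero local vector field $\xi$, a matrix function $N$ and a scalar function $\mu$ such that
$$(\xi(x)+\xi(y))R=\mu(x,y)R+[N(x)\ot1+1\ot N(y),R].$$
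Since $R$ has degree zero, we may replace $N$ by its component of degree zero. Restricting to $V_0\ot V_0$ then gives $\mu=0$. So $R$ is annihilated by the derivation
$$\partial=\xi(x)+\xi(y)-\operatorname{ad}(N(x)\ot1+1\ot N(y)).$$
In the equation $R_+^{-1}(\partial R)R_-^{-1}=0$, the part that preserves the degree of the first factor is $\partial\De=0$. A commutator with a diagonal matrix has zero diagonal entries, so $\xi(x)+\xi(y)$ annihilates every $\De_{S,S'}$. By \eqref{cross-eq}, the vector fields $(\ga_i)_*\xi$ contradict Lemma \ref{fields-lem}.

\medskip\noindent
(iv) In type II this follows from $R(x,x)=\flip$. Consider type I. Fix a general $x$, and suppose that $R(x,y)$ preserves $M\ot V$ for all $y$. The factors $R_\pm$ and $\De$ are computed from $R$ by block elimination with respect to the grading of the second copy of $V$. So they preserve $M\ot V$ too.

Taking ratios $\De_{S,S'\cup\{w\}}/\De_{S,S'}$ and varying $y$, we see that $M$ is stable under the operators $v^S\mapsto\prod_{z\in S}\sigma(z,w)\,v^S$ for general $w$ of any color. As a function of $w\in C$, this eigenvalue has the divisor
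$$\sum_{z\in S}(\alpha z+\beta z-\alpha^{-1}z-\beta^{-1}z).$$
Let $\chi_S$ be the indicator function of $S$. The multiplicity of this divisor at the third point of an inner arrow $c\to c'$ is $\chi_S(c')-\chi_S(c)$. These multiplicities distinguish any two closed subsets other than the pair $\emptyset$, $X$. That pair is distinguished by the multiplicity at a source, which is $0$ for $\emptyset$ and $-2$ for $X$. Hence $M$ is spanned by some of the $v^S$.

Now let $S$ and $T=S\cup\{z\}$ be closed. Then $h=(v^T)_S$ is a nonzero polynomial in one variable. By both parts of Lemma \ref{product-lem}, the coefficient of $v^S\ot v^T$ in $M_1(v^T\ot v^S)$ is a nonzero multiple of $h(w)$, where $w\in X_y$ is the point corresponding to $z$. So this matrix entry of $R_-$ is a nonzero rational function. By symmetry, so is the coefficient of $v^T\ot v^S$ in $R_+^{-1}(v^S\ot v^T)$. Thus $v^S\in M$ if and only if $v^T\in M$. Every closed subset is reached from $\emptyset$ by adding one point at a time, so $M=0$ or $M=V$.
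\end{proof}

\begin{cor}\label{main-cor}
Let $\Ga\subset\PGL_2(\C)$ be a non-elementary group generated by two elements, one of which has infinite order. If $\Ga$ is not free, then it is the group of a finite-dimensional irreducible unitary solution of the QYBE which is not equivalent to a function of $x-y$.
\end{cor}

\begin{proof}
By Lemma \ref{nielsen-lem}, $\Ga$ is generated by an admissible triple, and by Sec.\ \ref{bands-sec} this triple has a band. Now apply Theorems \ref{R-thm} and \ref{group-thm}.
\end{proof}

\begin{ex}
The fundamental group of an orientable hyperbolic $3$-manifold of finite volume is non-elementary, torsion free and not free. So Corollary \ref{main-cor} applies whenever it has two generators. This covers the complements of the figure-eight knot and of all other hyperbolic two-bridge knots, and also closed manifolds such as the Weeks manifold.
\end{ex}

\begin{ex}
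In type I, go around the cycle and write $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or its transpose for each inner arrow, according to its direction. The trace of the product counts the closed subsets, so it equals $\dim V$.

For instance, suppose that all $q_i$ have infinite order and $q_1q_2^{-1}$ is an involution. This gives a closed walk in $\cG$ with colors $1,2,1,3,1,2,1,3$. A cycle of length at most $4$ in $\cG$ would force $q_i^2=1$ or $q_i=q_j^{\pm1}$ with $i\ne j$. So our walk is a cycle without chords. It has four strands with two arrows each, and $\dim V=34$.
\end{ex}

\begin{ex}
The admissible triples in which $q_2$ has order $r$ depend, up to conjugation, on two continuous parameters, the traces of $q_1$ and $q_3$. For each of them Theorem \ref{R-thm} gives a regular solution with $\dim V=4r$, the smallest case being $\dim V=8$. By the usual argument, the transfer matrices $\tr_0R^{0L}(x,y)\cdots R^{01}(x,y)$ for fixed $y$ commute with each other, and with the Hamiltonian of the periodic chain with nearest-neighbor interaction $\partial_x\check R(x,y)|_{x=y}$.
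\end{ex}

\begin{rem}
1. If the $q_i$ were multiplications by constants, then \eqref{sigma-eq} would be, up to normalization, the structure functions of type $D(2,1;\lambda)$. Such triples are not admissible. Still, the relation $q_1q_2=q_2q_1$ gives a hexagon with $18$ closed subsets, in agreement with the $18$-term character in \cite{FJM}. Lemma \ref{fields-lem} says that for an admissible triple the structure functions cannot be brought to the form $\zeta_{ij}(z/w)/\zeta_{ji}(w/z)$ used in \cite{N}.

\noindent
2. The construction was suggested by the following picture, which we do not use and do not claim to establish. Let $\xi_1+\xi_2+\xi_3=0$ be global vector fields on $\PP^1$, thought of as infinitesimal versions of the $q_i$. Use them as the three coefficients of the odd bracket of $D(2,1;\lambda)$ on $(\C^2)^{\ot3}\ot\mathcal O(-1)$. On the $i$th copy of $\mathfrak{sl}_2\ot\mathcal O$ impose, at the two zeros of $\xi_i$, the gluing conditions of the standard trigonometric sheaf of \cite{P}. The result should be a super analog of a spherical sheaf of Lie algebras, in which $\lambda$ varies along the curve, and our shuffle product should quantize it.
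\end{rem}

\end{document}
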